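\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\la{\lambda}
\def\La{\Lambda}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\Sym{{\mathfrak S}}
\def\si{{\mathfrak S}_{\mathbb N}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\Prob{\operatorname{Prob}}
\def\tO{\widetilde O}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The type and the spectrum of induced representations\\ of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the type of the representation of the infinite symmetric group induced from the identity representation of an arbitrary Young subgroup. If there are infinitely many finite blocks, of sizes $b_j$, the representation is a factor exactly when $\sum 1/b_j=\infty$. Otherwise, with the sizes in nondecreasing order, it is of type~I or of type~II according as $\sum b_j/b_{j+2}$ converges or diverges, and it is a direct sum of irreducible representations exactly when $\sum b_j/b_{j+1}$ converges. This settles a conjecture of Tsilevich and Vershik, which predicted type~II. In the type~I case we obtain an infinite form of Young's rule. We also solve the spectral problem for any finite number of blocks with distinct positive densities: the Gelfand--Tsetlin spectrum is simple, and the spectral measure is built from independent Markov measures, one for each pair of blocks.
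\end{abstract}

\section{Introduction}

Let $\Pi$ be a partition of the set $\N$ of positive integers into blocks. The finite permutations that preserve every block form a Young subgroup $\Sym_\Pi$ of the infinite symmetric group $\si$. We study the representation induced from the identity representation of this subgroup, i.e., the natural representation of $\si$ in $l^2(\si/\Sym_\Pi)$. For a finite symmetric group, such a representation is described by Young's rule: its components are indexed by Young diagrams, and the multiplicities are Kostka numbers. For $\si$, two problems take the place of this rule. The first is to find the type and the center of the representation. The second is to diagonalize the Gelfand--Tsetlin algebra, i.e., to find the spectral measure on the space of infinite Young tableaux and the spectral multiplicity.

Vershik and Tsilevich \cite{VT} solved the second problem for two blocks: the spectrum is simple, and the spectral measure is an explicit Markov measure. In \cite{TV} they named the spectral problem as one of the main problems of the theory, and found the type in two situations. If there are finitely many finite blocks, the representation is a finite sum of irreducible ones, given by Young's rule for these blocks. If there are infinitely many finite blocks and all but finitely many of them have a size that occurs infinitely often, it is of type~II. They conjectured type~II in the remaining case too, and singled out as most important the partitions into finite blocks of pairwise distinct sizes.

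Our main result (Theorem~\ref{th:main}) completes the classification. Let $b_1,b_2,\ldots$ be the sizes of the finite blocks, taken in nondecreasing order when they tend to infinity. There are exactly four possibilities.
\begin{center}
\begin{tabular}{lll}
Condition & Representation & Example\\ \hline
$\sum 1/b_j=\infty$ & factor of type II & $b_j=j$\\
$\sum 1/b_j<\infty$, $\sum b_j/b_{j+2}=\infty$ & type II, center without atoms & $b_j=j^2$ or $2^j$\\
$\sum b_j/b_{j+2}<\infty$, $\sum b_j/b_{j+1}=\infty$ & type I, center without atoms & $b_j=j!$\\
$\sum b_j/b_{j+1}<\infty$ & direct sum of irreducibles & $b_j=(j!)^2$
\end{tabular}
\end{center}
Thus the conjecture holds in the first two cases and fails in the last two. In those two cases we find the irreducible components, their multiplicities, and the measure of the decomposition (Theorem~\ref{th:young}). The components are indexed by infinite Young diagrams read from the shortest row upwards. The same four cases describe the regular representations of a family of topologically simple locally compact groups (Corollary~\ref{cor:lc}).

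Our second result concerns the spectral problem for $d$ blocks with distinct positive densities, $d$ being arbitrary. The spectrum is simple (Theorem~\ref{th:simple}). The spectral type is obtained by taking the two-block measures of \cite{VT} independently for all pairs of blocks and superposing them (Theorem~\ref{th:spectral}). For $d\ge3$, the representation is nevertheless not Markov (Corollary~\ref{cor:notmarkov}).

Two questions are not settled here. In the second line of the table we exhibit a nonatomic subalgebra of the center, but we do not prove that it is the whole center. Also, we do not find the spectral measure when some densities coincide.

The description of the commutant by double cosets goes back to Mackey and was used in \cite{TV}. Our proof of factoriality is a quantitative version of the classical argument for groups with infinite conjugacy classes; for another criterion of this kind, see \cite{Mor}. The proof that the spectrum is simple is related to the purification of quantum trajectories \cite{MK}. The appearance of one independent geometric variable for each pair of rows is familiar from quantum local asymptotic normality \cite{KG}.

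\medskip
Section~\ref{sec:not} collects the classical formulas that we need. In Sec.~\ref{sec:comm}, we identify the center with the tail algebra of a Markov chain and state the main theorem. It is proved in Secs.~\ref{sec:II}--\ref{sec:center}, which deal with type~II, type~I, and the atoms of the center, respectively. Section~\ref{sec:spec} is devoted to spectral measures.

\section{Young's rule and the Gelfand--Tsetlin basis}
\label{sec:not}

The combinatorial facts used below can be found in \cite[Chap.~7]{St}. We write $\sigma\prec\la$ if $\la/\sigma$ is a horizontal strip, i.e., $\la_1\ge\sigma_1\ge\la_2\ge\sigma_2\ge\ldots$. Let $\pi_\la$ be the irreducible representation with diagram $\la$, and put $f(\la)=\dim\la/|\la|!$. For $y\ge\nu_1$, let $(y,\nu)$ be the diagram $\nu$ with a row of length $y$ placed on top. By the hook formula,
\be\label{hook}
f(y,\nu)=\frac{f(\nu)}{y!}R_\nu(y),\qquad
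R_\nu(y)=\prod_{i\ge1}\Bigl(1-\frac{\nu_i}{y+i}\Bigr)\ge1-\frac{|\nu|}{y+1},
\ee
and hence
\be\label{hook2}
f(\la)=\prod_i\frac1{\la_i!}\prod_{i<j}\Bigl(1-\frac{\la_j}{\la_i+j-i}\Bigr).
\ee

Let $M^\beta$ be the permutation module spanned by the words that contain $\beta_i$ letters $i$. By Young's rule, it contains $\pi_\la$ with multiplicity $K_{\la\beta}$, the number of chains $\emptyset\prec\la^1\prec\la^2\prec\ldots$ ending at $\la$ with $|\la^i/\la^{i-1}|=\beta_i$. The relative dimension of the $\la$-isotypic component is
\be\label{law}
K_{\la\beta}\,f(\la)\prod_i\beta_i!.
\ee
By transitivity, this is also the squared norm of the projection of any word to this component. It is also the distribution of the RSK shape of a uniformly random word. For two letters, we have $K_{\la\beta}\le1$. If $\beta_1\ge\beta_2\ge g\ge0$, the components with $\la_1\ge\beta_1+g$ form a module isomorphic to $M^{(\beta_1+g,\beta_2-g)}$, of relative dimension
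\be\label{two}
\prod_{s=1}^g\frac{\beta_2-s+1}{\beta_1+s}.
\ee

Let $\phi$ be a unit vector in a representation of $\si$, and let $S\subset\N$ be finite. The squared norms of the isotypic components of $\phi$ under $\Sym_S$ define a random diagram, the {\it shape of $\phi$ on $S$}. For nested sets the isotypic projections commute, so the shapes have a joint distribution. The sets $\{1,\ldots,n\}$ give the {\it spectral measure} $\mu_\phi$ on the space $T$ of infinite Young tableaux. Thus $\mu_\phi(E)=\|P_E\phi\|^2$, where $E\mapsto P_E$ is the projection-valued measure of the Gelfand--Tsetlin algebra. We write $P_u$ for the projection corresponding to the tableaux that begin with a finite tableau $u$. If $[E]$ is the saturation of a Borel set $E$ under the tail equivalence relation, then $P_{[E]}$ commutes with the representation, and $P_E=0$ implies $P_{[E]}=0$ (see \cite{SV}).

We will need the Clebsch--Gordan coefficients for the vector representation of $U(d)$ \cite[Sec.~18.2.10]{VK}. By Schur--Weyl duality, $(\C^d)^{\otimes n}$ has an orthonormal basis $|u,\La\rangle$. Here $u$ is a standard tableau with $n$ cells and at most $d$ rows, and $\La=(\La^1\prec\ldots\prec\La^d)$ is a Gelfand--Tsetlin pattern whose top row $\La^d$ is the shape of $u$. This vector lies in the range of $P_u$ and is a combination of words with $|\La^s|-|\La^{s-1}|$ letters $s$.

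The vector $|u,\La\rangle\otimes e_k$ is a combination of vectors $|u',\La'\rangle$ indexed by {\it routes} $(i_k,\ldots,i_d)$. The pattern $\La'$ is obtained by adding $1$ to the entries $\La^s_{i_s}$, $k\le s\le d$, and $u'$ is obtained by adding a cell to row $i_d$; only routes leading to valid patterns occur. The coefficient is real and does not depend on $u$. Its square equals $\alpha_k(i_k)\prod_{s>k}\gamma_s(i_{s-1},i_s)$, where, with $l^s_a=\La^s_a-a$,
\be\label{cg}
\alpha_k(i)=\left|\frac{\prod_{a<k}(l^{k-1}_a-l^k_i-1)}{\prod_{a\le k,\,a\ne i}(l^k_a-l^k_i)}\right|,\qquad
\gamma_s(j,i)=\left|\prod_{\substack{a<s\\ a\ne j}}\frac{l^{s-1}_a-l^s_i-1}{l^{s-1}_a-l^{s-1}_j-1}
\prod_{\substack{a\le s\\ a\ne i}}\frac{l^s_a-l^{s-1}_j}{l^s_a-l^s_i}\right|.
\ee

\section{The commutant and a Markov chain on Young diagrams}
\label{sec:comm}

Label the blocks of $\Pi$ by letters, and let $\xi=\xi_1\xi_2\ldots$ be the word in which $\xi_a$ is the letter of the block containing $a$. The induced representation, denoted by $\pi_\xi$, acts in $\HH=l^2(\si\xi)$. Let $\M$ be its commutant, and put $\tau(y)=\langle y\xi,\xi\rangle$ for $y\in\M$.

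Let $B_1,B_2,\ldots$ be the finite blocks, with letters $1,2,\ldots$ and sizes $b_1,b_2,\ldots$. Put $n_j=b_1+\ldots+b_j$ and $[N]=\{1,\ldots,N\}$. For a finite set $J$ of these letters, let $B_J=\bigcup_{j\in J}B_j$, and let $H_J$ be the span of $\Sym_{B_J}\xi$. Fixing the positions of all letters outside $J$, we decompose $\HH$ into translates of $H_J$. Hence every operator in $H_J$ commuting with $\Sym_{B_J}$ extends to an element of $\M$. These extensions form a finite-dimensional algebra $\M_J$, on which $\tau$ is the normalized trace of $H_J$. For disjoint $J$ and $J'$, the algebras $\M_J$ and $\M_{J'}$ commute and are independent with respect to $\tau$. An important element of $\M_{\{i,j\}}$ is the operator $X_{ij}$, which sends a word to the sum of all words obtained from it by exchanging one letter $i$ with one letter $j$.

\begin{lemma}\label{l:comm}
The union of the algebras $\M_{[N]}$ is strongly dense in $\M$, and $\tau$ is a faithful normal trace. In particular, $\M$ depends only on the sizes of the finite blocks, and $\pi_\xi$ is irreducible if all blocks are infinite.
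\end{lemma}

\begin{proof}
For $y\in\M$, the vector $y\xi$ is $\Sym_\Pi$-invariant, so it is supported by words with finite $\Sym_\Pi$-orbits. Such a word agrees with $\xi$ on all infinite blocks, and so lies in some $H_{[N]}$. Let $y_N\in\M_{[N]}$ be the extension of the compression of $y$ to $H_{[N]}$. Then $\|y_N\|\le\|y\|$ and $y_N\xi\to y\xi$. Since $\xi$ is cyclic, $y_N\to y$ strongly and $\tau$ is faithful.
\end{proof}

From now until the end of Sec.~\ref{sec:center}, there are infinitely many finite blocks. Let $p^N_\la$ be the minimal central projections of $\M_{[N]}$. They commute for all $N$ and $\la$, so $\tau$ turns them into a random sequence $\la^1\prec\la^2\prec\ldots$, the shapes of $\xi$ on the sets $B_{[N]}$. By Young's rule, a chain $(\la^1,\ldots,\la^N)$ has probability $f(\la^N)\prod_{j\le N}b_j!$. Thus we have a Markov chain with transition probabilities
\be\label{trans}
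\Prob(\la^j=\kappa\mid\la^{j-1}=\la)=b_j!\,\frac{f(\kappa)}{f(\la)},\qquad \la\prec\kappa,\quad|\kappa/\la|=b_j.
\ee

{\it The center of $\M$ is the tail algebra of this chain.} Indeed, a bounded tail function commutes with every $\M_{[N]}$. Conversely, if $z$ is central, then its compression $z_N$ is central in $\M_{[N]}$, so it is a function of $\la^N$, and $z_N\to z$.

The diagram $\la^N$ has at most $N$ rows. List them from the bottom: $x^N_i=\la^N_{N+1-i}$. By interlacing, $x^N_i$ does not increase with $N$. So the limits
\be\label{x}
x_i=\lim_{N\to\infty}x_i^N,\qquad 0\le x_1\le x_2\le\ldots,
\ee
exist and are tail functions.

\begin{theorem}\label{th:main}
Let $\Pi$ have infinitely many finite blocks, of sizes $b_1,b_2,\ldots$, and any number of infinite blocks.

{\rm(a)} If $\sum1/b_j=\infty$, then $\pi_\xi$ is a factor representation of type~II.

\smallskip\noindent
Now let $\sum1/b_j<\infty$, and number the blocks so that $b_1\le b_2\le\ldots$.

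{\rm(b)} If $\sum b_j/b_{j+2}=\infty$, then $\pi_\xi$ is of type~II. If $\sum b_j/b_{j+2}<\infty$, then $\pi_\xi$ is of type~I, with finite multiplicities.

{\rm(c)} If $\sum b_j/b_{j+1}=\infty$, then the center of $\pi_\xi$ has no atoms. If $\sum b_j/b_{j+1}<\infty$, then $\pi_\xi$ is a direct sum of irreducible representations, infinitely many of which are pairwise nonequivalent.
\end{theorem}

\noindent{\bf Remark.} Part (a) also corrects parts (b) and (c) of Theorem~3 in the arXiv version of \cite{TV}. It is stated there that, if some size occurs infinitely often, the center is that of the algebra $\M_J$ of the blocks of finite multiplicity. The description of the commutant used there omits operators such as $X_{ij}$ for a block $B_j$ of infinite multiplicity. In fact the center is trivial. For instance, if all but finitely many blocks are singletons and none is infinite, then $\pi_\xi$ is contained in the regular representation, which is a factor. The assertion about the type is unaffected.

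\section{Representations of type II}
\label{sec:II}

\begin{lemma}\label{l:factor}
If $\sum1/b_j=\infty$, then $\M$ is a factor of type~II$_1$.
\end{lemma}

\begin{proof}
Assume first that $B_1,\ldots,B_m$ are singletons. Then $\M_{[m]}=\C[\Sym_m]$, where $\Sym_m$ permutes the letters $1,\ldots,m$. We claim that $\tau(zg)=0$ for every central $z$ and every $g\in\Sym_m$, $g\ne1$.

Choose a letter $a$ with $a'=g(a)\ne a$, and let $j>m$. The operator $Q_a=(1+X_{aj})/(b_j+1)$ is a projection of trace $1/(b_j+1)$, and $gQ_ag^{-1}=Q_{a'}$. Put
$$
v_j=Q_a\,g\,(1-Q_a)=Q_a(1-Q_{a'})\,g,\qquad \varepsilon_j=\frac{b_j}{(b_j+1)^2}.
$$
Since $z$ is central and $\tau$ is a trace, $\tau(zv_j)=0$.

Expand $v_j\xi$ into words. Every term involving $X_{aj}$ or $X_{a'j}$ has the letter $a$ or $a'$ inside $B_j$. Therefore $v_j=\varepsilon_jg+w_j$, where $w_j\xi$ is a combination of words that differ from $\xi$ on $B_j$ and agree with $\xi$ outside $B_{[m]}\cup B_j$. In particular, the vectors $w_j\xi$ are pairwise orthogonal. The same expansion gives $\tau(Q_aQ_{a'})=(b_j+1)^{-2}$, so that
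$$
\|w_j\xi\|^2\le\|v_j\xi\|^2=\tau\bigl(Q_a(1-Q_{a'})\bigr)=\varepsilon_j.
$$
Finally, $\langle w_j\xi,z^*\xi\rangle=\tau(zw_j)=-\varepsilon_j\tau(zg)$. By Bessel's inequality,
$$
|\tau(zg)|^2\sum_{j>m}\varepsilon_j\le\|z^*\xi\|^2.
$$
The series diverges, which proves the claim. Equivalently, $\tau(zy)=\tau(z)\tau(y)$ for all $y\in\M_{[m]}$.

In the general case, fix $N$ and split $B_1,\ldots,B_N$ into $m=n_N$ singletons. Let $\widetilde\M$ be the commutant for the new partition, and let $e\in\C[\Sym_m]$ be the average over $\Sym_{b_1}\times\ldots\times\Sym_{b_N}$. Then $\M=e\widetilde\M e$ and $\M_{[N]}=e\,\C[\Sym_m]e$, and the traces are proportional. Every central $z\in\M$ equals $\tilde ze$ with $\tilde z$ central in $\widetilde\M$. By the claim, $\tau(zy)=\tau(z)\tau(y)$ for $y\in\M_{[N]}$. As $N$ is arbitrary, $z$ is a scalar. The factor $\M$ has a finite trace, and it is infinite-dimensional because the $X_{1j}$ are linearly independent.
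\end{proof}

From now on, $b_1\le b_2\le\ldots$. The algebra of two blocks is commutative. The next lemma estimates how far the algebra of three blocks is from being commutative.

\begin{lemma}\label{l:three}
Let $q$ be the sum of the units of the noncommutative simple summands of $\M_{\{j,j+1,j+2\}}$. Then $\tau(q)\ge c\,b_j/b_{j+2}$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
To simplify the notation, take $j=1$. Let $C=X_{12}X_{23}-X_{23}X_{12}$, so that $C=qC$. Exchanges on disjoint pairs of positions cancel in $C$. Hence $C$ acts as follows: for each triple of positions carrying the letters $1,2,3$, take the difference of the two cyclic rearrangements of these letters, and sum over all triples. In particular, $\tau(C^*C)=2b_1b_2b_3$.

The number $\tau((C^*C)^2)$ is at most the number of sequences of four such rearrangements leading from $\xi$ back to $\xi$. In such a sequence, every position that is used is used at least twice. So at most six positions are used, and the fourth move uses no new one. A position of $B_3$ carries the letter $3$ when it is first used, and each move involves only one letter $3$. So at most three of the positions lie in $B_3$. At least one lies in $B_1$. Given the set of positions, the number of sequences is bounded. Thus $\tau((C^*C)^2)\le{\rm const}\cdot b_1b_2^2b_3^3$. It remains to apply the Cauchy--Schwarz inequality $\tau(C^*C)^2\le\tau(q)\,\tau((C^*C)^2)$.
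\end{proof}

\begin{lemma}\label{l:II}
If $\sum b_j/b_{j+2}=\infty$, then $\M$ is of type~II$_1$.
\end{lemma}

\begin{proof}
The series diverges over some residue class of $j$ modulo $3$. The corresponding triples of blocks are disjoint, so their projections $q$ from Lemma~\ref{l:three} are independent events. By the Borel--Cantelli lemma, infinitely many of these events occur almost surely.

Suppose that $z\ne0$ is a central projection with $z\M$ of type I$_m$, and take $r$ with $2^r>m$. We can choose $r$ of our triples, and a noncommutative simple summand in the algebra of each, so that the product of the units of these summands is not annihilated by $z$. The summands generate a full matrix algebra of order at least $2^r$, and multiplication by $z$ embeds it into $z\M$. This is impossible. So the finite algebra $\M$ has no type~I part.
\end{proof}

\section{Representations of type I}
\label{sec:I}

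Let us call the step from $\la^{j-1}$ to $\la^j$ {\it active} if $x^j_i\ne x^{j-1}_i$ for some $i\le j-1$, and {\it deep} if this happens for some $i\le j-2$.

\begin{lemma}\label{l:steps}
Given $\la^1,\ldots,\la^{j-1}$, step $j$ is active with probability at most $n_{j-1}/b_j$, and deep with probability at most $5n_{j-2}/b_j$.
\end{lemma}

\begin{proof}
Write $b=b_j$ and $\la^{j-1}=\la=(y,\nu)$. The step is not active exactly when $\la^j=(b,\la)$. If $b\ge y$, then by (\ref{hook}) and (\ref{trans}) this has probability $R_\la(b)\ge1-n_{j-1}/b$. If $b<y$, the first bound is trivial.

The step is not deep exactly when $\la^j=(s,t,\nu)$, where $s+t=y+b$ and $\nu_1\le t\le\min(y,b)$. By (\ref{hook}) and (\ref{trans}), this diagram has probability
$$
w(t)\,\frac{R_\nu(s+1)R_\nu(t)}{R_\nu(y)},\qquad w(t)=y!\,b!\,\frac{s-t+1}{(s+1)!\,t!}.
$$
Here $w$ is the distribution (\ref{law}) for two letters, supported by $0\le t\le\min(y,b)$. Since $s\ge b$, the factor multiplying $w(t)$ is at least
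$$
1-\frac{|\nu|}{b}-{\bf1}_{t<y}\,\frac{|\nu|}{t+1}.
$$
For $t<\nu_1$ this expression is not positive, so we may sum over the whole support of $w$. Thus the probability of a deep step is at most
$$
\frac{|\nu|}b+|\nu|\sum_{t<y}\frac{w(t)}{t+1}.
$$
The term with $t=b$, if present, is at most $1/b$. If $t<\min(y,b)$, then $s-t\ge2$ and
$$
\frac{w(t)}{t+1}=w(t+1)\,\frac{s-t+1}{(s+1)(s-t-1)}\le\frac3b\,w(t+1).
$$
So the last sum is at most $4/b$. Finally, $|\nu|=\sum_{i\le j-2}x_i^{j-1}\le\sum_{i\le j-2}x_i^{j-2}=n_{j-2}$.
\end{proof}

For a nondecreasing sequence $x$ of nonnegative integers, put
$$
F_k(x)=\sum_{i\le k}(b_i-x_i),\qquad x^{[k]}=(x_k,\ldots,x_1).
$$
We call $k$ a {\it cut} of $x$ if $F_k(x)=0$. Let $\mathcal X$ be the set of sequences such that $F_k\ge0$ for all $k$ and $F_kF_{k+1}=0$ for all large $k$.

Let $x\in\mathcal X$, and let $k<k'$ be cuts. Along a chain of horizontal strips, the lowest $k$ rows can only shorten. Their total length is $n_k$ both at level $k$ and in $x^{[k']}$. So every chain leading to $x^{[k']}$ passes through $x^{[k]}$ and keeps these rows fixed afterwards. If $k'\le k+2$, there is exactly one chain from $x^{[k]}$ to $x^{[k']}$; for $k'=k+2$ it passes through $(b_{k+1},x^{[k]})$.

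This has two consequences. First, the Kostka number $K_{x^{[k]},(b_1,\ldots,b_k)}$ takes the same value $K(x)$ for all large cuts $k$. Second, for large consecutive cuts $k<k'$, the vectors of $\pi_{x^{[k']}}$ fixed by the groups $\Sym_{B_j}$, $k<j\le k'$, contain exactly one copy of $\pi_{x^{[k]}}$. Let $\pi_x$ be the inductive limit of the representations $\pi_{x^{[k]}}$ under these embeddings. It is irreducible, being an inductive limit of irreducible representations. Its space of vectors fixed by all the groups $\Sym_{B_j}$ has dimension $K(x)$.

\begin{theorem}\label{th:young}
Let $\sum b_j/b_{j+2}<\infty$, and assume that $\Pi$ has no infinite blocks. Then the distribution $P$ of the sequence~{\rm(\ref{x})} is supported by $\mathcal X$, and the central decomposition of $\pi_\xi$ is
\be\label{young}
\pi_\xi=\int_{\mathcal X}^\oplus K(x)\,\pi_x\,dP(x).
\ee
If $\sum b_j/b_{j+1}<\infty$, then $P$ is supported by the countable set of sequences $x\in\mathcal X$ with $F_k=0$ for all large $k$. Each of them has the positive weight
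\be\label{weight}
P(\{x\})=K(x)\prod_j\frac{b_j!}{x_j!}\prod_{i<j}\Bigl(1-\frac{x_i}{x_j+j-i}\Bigr).
\ee
\end{theorem}

\begin{proof}
Since $b_{j+2}\ge2b_j$ for large $j$, we have $n_j=O(b_j)$. By Lemma~\ref{l:steps}, step $j$ is deep with probability $O(b_{j-2}/b_j)$. Steps $j$ and $j+1$ are both active with probability at most
$$
\frac{n_{j-1}}{b_j}\cdot\frac{n_j}{b_{j+1}}=O(b_{j-1}/b_{j+1}).
$$
Hence, almost surely, from some moment on no step is deep and no two consecutive steps are active. The number $F_k(x)\ge0$ is the total decrease of the lowest $k$ rows after level $k$. For large $k$, it can therefore be nonzero only if step $k+1$ is active. Thus $x\in\mathcal X$.

At every cut we have $\la^k=x^{[k]}$. A central element is the almost sure limit of its compressions, which are functions of $\la^k$. Taking the limit along the cuts, we see that $x$ generates the center.

For a diagram $\la$ occurring at level $N$ and $g\in\Sym_{B_{[N]}}$, let $\varphi_\la(g)$ be the mean of $\langle\pi_\la(g)v,v\rangle$ over an orthonormal basis of the vectors $v$ fixed by $\Sym_{B_1}\times\ldots\times\Sym_{B_N}$. Then $\langle p^N_\la g\xi,\xi\rangle=\tau(p^N_\la)\varphi_\la(g)$. If $z$ is a bounded function of $\la^N,\la^{N+1},\ldots$, then its compression to $H_{[N]}$ is $\E(z\mid\la^N)$, whence
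$$
\langle zg\xi,\xi\rangle=\E\bigl(z\,\varphi_{\la^N}(g)\bigr).
$$
So $\varphi_{\la^N}(g)$ is a bounded backward martingale. Along the cuts it is eventually equal to the analogous mean $\varphi_x(g)$ for $\pi_x$. Therefore $\langle zg\xi,\xi\rangle=\int z(x)\varphi_x(g)\,dP(x)$ for every central $z$. The cyclic representation defined by $\varphi_x$ is the sum of $K(x)$ copies of $\pi_x$, and (\ref{young}) follows.

If $\sum b_j/b_{j+1}<\infty$, then almost surely only finitely many steps are active. Hence $P(\{x\})=\lim\Prob(\la^N=x^{[N]})$, and (\ref{weight}) follows from (\ref{hook2}) and (\ref{law}). The product is positive, because $x_j=b_j$ for large $j$ and $\sum_{i<j}b_i/b_j<\infty$.
\end{proof}

By Lemma~\ref{l:comm}, adding infinite blocks does not change $\M$. So the type, the center, and the multiplicities found here are the same for every $\Pi$ with the given finite blocks.

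\smallskip\noindent{\bf Example.} Let $b_j=(j!)^2$. The sequence $x=b$ has $K(x)=1$. It gives an irreducible subrepresentation of $\pi_\xi$, and the projection of $\xi$ to it has squared norm $\prod_{i<j}\bigl(1-b_i/(b_j+j-i)\bigr)>0$.

\section{Atoms of the center}
\label{sec:center}

In this section, $\sum1/b_j<\infty$. We first show that the cells contributed by a given block stay near the bottom of the diagram.

\begin{lemma}\label{l:tight}
Fix $j$. For $N>k>j$, let $\sigma$ and $\kappa$ be the shapes of $\xi$ on $B_{[N]}\setminus B_j$ and on $B_{[N]}$. The probability that $\kappa/\sigma$ lies in the rows $N-k+1,\ldots,N$ tends to $1$ as $k\to\infty$, uniformly in $N$.
\end{lemma}

\begin{proof}
Put $s=N-k$. Add the blocks in the following order: first $B_{k+1},\ldots,B_N$, then $B_j$, then the others. We claim that, with probability tending to $1$, the strip of $B_j$ lies in row $s+1$.

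The shape of the first $s+1$ blocks is the RSK shape of the following random word. For each of these blocks $B_i$, throw $b_i$ independent uniform points marked $i$ on $[0,1]$, and read the marks from left to right. We regard $j$ as the largest letter.

Starting from a point marked $j$, move right to the nearest point marked $N$, then to the nearest point marked $N-1$, and so on down to $k+1$. If the interval is closed up into a circle, the expected distance travelled is at most $\sum_{i>k}1/b_i$, which tends to $0$. The spacings between the points marked $j$ and the endpoint $1$ have a distribution independent of $k$ and $N$. So, with probability tending to $1$, we obtain $b_j$ disjoint strictly decreasing subsequences of length $s+1$. By Greene's theorem, the first $b_j$ columns then have length $s+1$. Thus row $s+1$ has $b_j$ cells, which proves the claim.

Now move the strip of $B_j$ to the last place by Bender--Knuth involutions. Such an involution replaces the middle diagram in $\eta\prec\rho\prec\zeta$ by
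$$
\rho'_i=\min(\eta_{i-1},\zeta_i)+\max(\eta_i,\zeta_{i+1})-\rho_i\qquad(\eta_0=\infty).
$$
It interchanges the sizes of the two strips. It also preserves the probabilities of chains, which depend only on the final diagram. If $\rho_i=\eta_i$ for all $i\le s$, then interlacing gives $\rho_i'=\zeta_i$ for all $i\le s$. Hence the strip of $B_j$ never enters the first $s$ rows.
\end{proof}

\begin{lemma}\label{l:atoms}
If $\sum1/b_j<\infty$ and $\sum b_j/b_{j+1}=\infty$, then the distribution of the sequence {\rm(\ref{x})} has no atoms.
\end{lemma}

\begin{proof}
Suppose that an event $A=\{x=x^*\}$ has positive probability. By martingale convergence, there are $n$ and $\nu$ such that $\Prob_\nu(A)>0.9$, where $\Prob_\nu$ is the measure conditioned on $\la^n=\nu$. We will find a letter that can be changed without making $A$ less likely than $0.9$, and then show that this is impossible.

For $j>n$, let $q_j\in\M_{\{j,j+1\}}$ be the projection to the sum of all components other than $(b_{j+1},b_j)$. By (\ref{two}), it has trace $\rho_j=b_j/(b_{j+1}+1)$. For $j$ of a fixed parity, these projections commute with each other, with $p^n_\nu$, and with the center. They are independent events under $\Prob_\nu$. Choose the parity for which $\sum\rho_j=\infty$. Bessel's inequality gives
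$$
\sum_j\rho_j\bigl(\Prob_\nu(A\mid q_j)-\Prob_\nu(A)\bigr)^2\le1.
$$
So we can fix $j>n$ with $b_j\ge2$ and $\Prob_\nu(A\mid q_j)>0.9$.

Fix two positions $a,a'\in B_j$. Let $\xi'$ be the normalized vector $p^n_\nu\xi$, and let $\xi''$ be obtained from $\xi'$ by changing the letter at $a'$ from $j$ to $j+1$. For $N>j$, let $\mu$ and $\kappa$ be the shapes on $B_{[N]}\setminus\{a,a'\}$ and on $B_{[N]}$. Denote their joint distributions for $\xi'$ and $\xi''$ by $P'$ and $P''$. The distribution of $\mu$ is the same in both cases.

Under $P'$, the diagram $\kappa$ is distributed as $\la^N$ under $\Prob_\nu$. Under $P''$, it is distributed as $\la^N$ under $\Prob_\nu(\,\cdot\mid q_j)$. Indeed, the last two distributions are the relative dimensions of the isotypic components of isomorphic induced modules, since $q_jH_{\{j,j+1\}}\simeq M^{(b_{j+1}+1,\,b_j-1)}$.

For $k<N$, let $A_k$ be the event that the rows $N,N-1,\ldots,N-k+1$ of $\kappa$ have lengths $x_1^*,\ldots,x_k^*$. Let $D_k$ be the event that both cells of $\kappa/\mu$ lie in these rows. Since $P'$ is a conditioning of the distribution for $\xi$, Lemma~\ref{l:tight} gives $k$ such that $P'(D_k)>0.9$ for all $N>k$. For $N$ large we also have $P'(A_k)>0.9$ and $P''(A_k)>0.9$. Hence
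\be\label{contr}
P'(A_k\cap D_k)+P''(A_k)>1.7.
\ee

Let us show that, conditionally on any $\mu$, the left-hand side is at most $5/3$. This is clear if $A_k\cap D_k$ is incompatible with $\mu$. Otherwise, given $\mu$, the event $A_k$ consists of a single diagram $\kappa$. There are three cases.

If the two cells of $\kappa/\mu$ lie in one row, then the transposition $(a,a')$ acts as $+1$ on the corresponding subspace. The letters of $\xi''$ at $a$ and $a'$ are different, so $P''(\kappa\mid\mu)\le1/2$.

If they lie in one column, the transposition acts as $-1$, so $P'(\kappa\mid\mu)=0$.

In the remaining case they lie in rows $q\ne r$ such that $h=(\mu_q-q)-(\mu_r-r)$ satisfies $|h|\ge2$. Order the alphabet so that $j$ is the last letter. Appending this letter changes only the top row of a pattern, so different basis vectors $|u,\La\rangle$ give orthogonal contributions. For one basis vector, (\ref{cg}) shows that appending the letter twice leads to $\kappa$ with probability
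$$
\alpha(q)\alpha(r)\Bigl(\frac h{h+1}+\frac h{h-1}\Bigr)\le\frac14\cdot\frac83=\frac23.
$$
Here $\alpha=\alpha_N$ is taken at the initial pattern, and we used $\alpha(q)+\alpha(r)\le1$. So $P'(\kappa\mid\mu)\le2/3$.

In every case the sum of the two conditional probabilities is at most $5/3$, contradicting (\ref{contr}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A representation has the same center and the same type (I or II) as its commutant. Part (a) is Lemma~\ref{l:factor}. Part (b) follows from Lemma~\ref{l:II} and Theorem~\ref{th:young}. The sequence $x$ is constant on any atom of the center, so part (c) follows from Lemma~\ref{l:atoms} and Theorem~\ref{th:young}.
\end{proof}

Assume that all blocks are finite and that infinitely many of them are not singletons. Let $G$ be the group of all permutations of $\N$ that preserve all but finitely many blocks. It is locally compact, and the compact open subgroups $U_n=\prod_{j>n}\Sym_{B_j}$ form a base of neighborhoods of the identity. Groups of this kind were considered in \cite{W,AGW}. Every nontrivial normal subgroup of $G$ contains the finitary alternating group, which is dense. So $G$ is topologically simple.

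\begin{corollary}\label{cor:lc}
The regular representation of $G$ is a factor if and only if $\sum1/b_j=\infty$, and then it is of type~II. If $\sum1/b_j<\infty$, it is of type~I or~II according as $\sum b_j/b_{j+2}$ converges or diverges, and it is a direct sum of irreducible representations if and only if $\sum b_j/b_{j+1}<\infty$.
\end{corollary}

\begin{proof}
The invariant subspaces $l^2(G/U_n)$ increase and have dense union in $L^2(G)$. The dense subgroup $\si$ acts in $l^2(G/U_n)$ by the representation induced from the Young subgroup with $B_1,\ldots,B_n$ split into singletons. This splitting does not affect the convergence of the three series. So all these subrepresentations fall under the same case of Theorem~\ref{th:main}, and the stated properties pass to their increasing union.
\end{proof}

\section{Spectral measures}
\label{sec:spec}

Now let $\Pi$ consist of $d$ blocks, with letters $1,\ldots,d$. Denote by $m_i=m_i(n)$ the number of letters $i$ among $\xi_1,\ldots,\xi_n$. We assume that the blocks have densities
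$$
\theta_i=\lim_{n\to\infty}m_i(n)/n,\qquad\theta_1\ge\ldots\ge\theta_d>0.
$$
The representation $\pi_\xi$ is irreducible, so $P_{[E]}$ equals $0$ or $1$ for every Borel set $E$. Let $\HH_n$ be the span of $\Sym_n\xi$. It is the weight space of $(\C^d)^{\otimes n}$ of weight $m(n)=(m_1,\ldots,m_d)$, and the inclusion $\HH_n\subset\HH_{n+1}$ is $\phi\mapsto\phi\otimes e_{\xi_{n+1}}$.

\begin{theorem}\label{th:simple}
If no three of the densities are equal, then $\pi_\xi$ has a simple spectrum with respect to the Gelfand--Tsetlin algebra.
\end{theorem}

\begin{proof}
Divide the letters into classes of equal density. Let $E_n$ be the set of tableaux whose $n$th diagram $\la$ satisfies $\sum_{i\in I}\la_i=\sum_{i\in I}m_i(n)$ for every class $I$. In a semistandard tableau of such a shape and of weight $m(n)$, the letters of each class $I$ fill exactly the rows indexed by $I$. So $K_{\la,m(n)}$ is a product of Kostka numbers for one or two letters, and is at most $1$.

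Choose diagrams for the classes independently, with distributions (\ref{law}), and stack them to form a sequence $\la$. By (\ref{hook2}) and (\ref{law}), $\mu_\xi(E_n)$ is the integral of $\prod\bigl(1-\la_j/(\la_i+j-i)\bigr)$ over the event that $\la$ is a diagram; the product is over pairs $i<j$ from different classes. The expression (\ref{two}) is at most $e^{-g^2/2n}$, so $\la_i/n\to\theta_i$ in probability. Hence
$$
\mu_\xi(E_n)\to\prod_{\theta_i>\theta_j}\Bigl(1-\frac{\theta_j}{\theta_i}\Bigr)>0.
$$
The set $E=\limsup E_n$ is saturated and has positive measure, so $P_E=1$.

Fix $n$, and stop each tableau of $E$ at the first moment $n'\ge n$ at which it lies in $E_{n'}$. The resulting finite tableaux $u$ satisfy $\sum_uP_u=1$. The space $P_u\HH_n\subset P_u\HH_{n'}$ has dimension at most $1$; let $v_u$ span it, with $\sum\|v_u\|^2<\infty$. Then $\HH_n$ lies in the cyclic subspace of the Gelfand--Tsetlin algebra generated by $\sum v_u$. Thus, in the direct integral over $T$, any two vectors of $\bigcup_n\HH_n$ are proportional almost everywhere. This union is dense, so the fibers are one-dimensional.
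\end{proof}

Assume from now on that $\theta_1>\ldots>\theta_d$. For each pair $i<j$, delete from $\xi$ all letters other than $i$ and $j$, and take a random two-row tableau distributed according to the spectral measure of the resulting word. Do this independently for different pairs. Let $m_i(n)+Y_{ij}(n)$ be the length of the first row after $m_i(n)+m_j(n)$ steps.

By \cite{VT}, or by (\ref{cg}) with $d=2$, each $Y_{ij}$ is a Markov chain on the nonnegative integers. At step $n+1$ it can change only as follows:
\be\label{bd}
\begin{array}{ll}
\text{if }\xi_{n+1}=j,&\text{it increases by $1$ with probability }\ \dfrac{Y_{ij}+1}{m_i-m_j+2Y_{ij}+1};\\[3mm]
\text{if }\xi_{n+1}=i,&\text{it decreases by $1$ with probability }\ \dfrac{Y_{ij}}{m_i-m_j+2Y_{ij}+1}.
\end{array}
\ee
By (\ref{two}), for large $n$ we have $\Prob(Y_{ij}(n)\ge g)\le(m_j/m_i)^g$, and this probability tends to $(\theta_j/\theta_i)^g$. We superpose the chains by setting
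\be\label{glue}
\la_i(n)=m_i(n)+\sum_{j>i}Y_{ij}(n)-\sum_{j<i}Y_{ji}(n),\qquad i=1,\ldots,d.
\ee

\begin{theorem}\label{th:spectral}
Let $\theta_1>\ldots>\theta_d>0$. Almost surely, the diagrams {\rm(\ref{glue})} form a path in the Young graph from some moment on. A Borel set $E\subset T$ is null for the spectral type of $\pi_\xi$ if and only if, almost surely, no tableau of $E$ eventually coincides with this path.
\end{theorem}

Together with Theorem~\ref{th:simple}, this realizes $\pi_\xi$ in the scalar space $L^2(T,\mu)$, where $\mu$ is obtained from (\ref{glue}) by attaching all possible beginnings with positive weights.

\begin{proof}
We will construct vectors whose spectral measures are given exactly by (\ref{glue}). Write $|Y|=\sum Y_{ij}$, and let $\tO(n^{-\delta})$ stand for $O(n^{-\delta}\log^Cn)$ with a constant $C$ depending only on $d$.

Call step $n$ {\it regular} if at most one of the chains jumps at this step and $|Y(n)|\le\log^2n$. The last inequality fails with probability $O(e^{-c\log^2n})$. When it holds, two chains jump together at the next step with probability $\tO(n^{-2})$. So almost surely all sufficiently late steps are regular. A regular step with letter $k$ adds one cell to $\la(n)$: to row $k$ if there is no jump, and to row $r$ if the chain of the pair $\{k,r\}$ jumps. This proves the first assertion.

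For $n$ large and $|Y|=\tO(1)$, define a pattern $\La(n,Y)$ of weight $m(n)$ by
$$
\La^s_a=m_a-\sum_{c<a}Y_{ca}+\sum_{a<c\le s}Y_{ac}.
$$
Its top row is (\ref{glue}). We have $l^s_a-l^{s-1}_a=Y_{as}$, while $l^s_a-l^{s'}_c=m_a-m_c+\tO(1)$ is of order $n$ for $a\ne c$. Substituting into (\ref{cg}), we obtain, up to factors $1+\tO(n^{-1})$,
$$
\alpha_k(k)\approx1,\qquad\gamma_s(i,i)\approx1,\qquad
\alpha_k(i)\approx\frac{Y_{ik}+1}{m_i-m_k}\ \ (i<k),\qquad
\gamma_s(j,s)\approx\frac{Y_{js}}{m_j-m_s}.
$$
In the remaining case, $i<s$ and $i\ne j$, we have $\gamma_s(j,i)=\tO(n^{-2})$.

For a given letter $k$ and each row $r$, single out one {\it main} route ending in row $r$. If $r\le k$, it is the constant route $(r,\ldots,r)$. If $r>k$, it has $i_s=k$ for $s<r$ and $i_s=r$ for $s\ge r$. These routes change $Y$ exactly as the corresponding regular steps do: not at all for $r=k$, by $Y_{rk}\mapsto Y_{rk}+1$ for $r<k$, and by $Y_{kr}\mapsto Y_{kr}-1$ for $r>k$.

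Every other route has coefficient $\tO(n^{-1})$. If such a route ends in row $k$, its coefficient is even $\tO(n^{-3/2})$, because it leaves the position $k$ and then returns to it at a level $s>k$.

Let $a_r$ be the squared coefficient of the main route to row $r$. Let $q_r$ be the probability, under (\ref{bd}), that no chain jumps (for $r=k$) or that only the chain of $\{k,r\}$ jumps (for $r\ne k$). For $r\ne k$, both numbers are $\tO(n^{-1})$ and $a_r-q_r=\tO(n^{-2})$. Both $\sum a_r$ and $\sum q_r$ equal $1-\tO(n^{-2})$. Hence $a_k-q_k=\tO(n^{-2})$ too, and
\be\label{overlap}
\sum_r\sqrt{a_rq_r}=1+\tO(n^{-2}).
\ee

Fix a large $n_0$ and a possible value $Y^0$ of $Y(n_0)$ with $|Y^0|\le\log^2n_0$, and condition on $Y(n_0)=Y^0$. Fix also a tableau of shape $\la(n_0)$. A trajectory $\omega$ of $Y$ on $[n_0,n]$ with regular steps extends it to a tableau $u(\omega)$, and different trajectories give different tableaux. Put
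$$
\psi_n=\sum_\omega\epsilon(\omega)\sqrt{\Prob(\omega)}\;\bigl|u(\omega),\La(n,Y(n))\bigr\rangle\in\HH_n,
$$
where the sum is over such trajectories and $\epsilon(\omega)$ is the product of the signs of the coefficients of the main routes along $\omega$. Let $Q_n$ be the orthogonal projection to $\HH_n$. We claim that
\be\label{quasi}
\|Q_n\psi_{n+1}-\psi_n\|=\tO(n^{-3/2}).
\ee

The trajectories discarded because $|Y(n+1)|>\log^2(n+1)$ contribute a vector of norm $O(e^{-c\log^2n})$, so we may restore them. The terms belonging to different trajectories $\omega$ on $[n_0,n]$ are orthogonal. So consider one of them, with final pattern $\La$, and omit the factor $\epsilon(\omega)\sqrt{\Prob(\omega)}$. Its continuations give a vector $\sum_r\pm\sqrt{q_r}\,|u_r,\La_r\rangle$.

The inner product of this vector with $|u(\omega),\La\rangle\otimes e_k$ is the sum (\ref{overlap}). For $\La''\ne\La$, the inner product with $|u(\omega),\La''\rangle\otimes e_k$ involves only routes that are not main. It vanishes except for a bounded number of patterns $\La''$, all within bounded distance of $\La$. The term with $r=k$ is $\tO(n^{-3/2})$, and each term with $r\ne k$ is $\tO(n^{-1/2})\tO(n^{-1})$. This proves (\ref{quasi}).

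Consequently, $\|Q_n\psi_{n'}-\psi_n\|\le\delta_n$ for all $n'>n$, where $\delta_n\to0$. Since $\|\psi_{n'}\|\le\|\psi_n\|\le1$, we get
$$
\|\psi_{n'}-\psi_n\|^2=\|\psi_{n'}\|^2+\|\psi_n\|^2-2\operatorname{Re}\langle Q_n\psi_{n'},\psi_n\rangle\le2\delta_n.
$$
So $\psi_n$ converges to a vector $\psi\in\HH$. For a finite tableau $u$, the number $\|P_u\psi\|^2=\lim\|P_u\psi_n\|^2$ is the conditional probability that all steps after $n_0$ are regular and the resulting tableau begins with $u$. Thus $\mu_\psi$ is the conditional distribution of the path (\ref{glue}), restricted to the event that all steps after $n_0$ are regular.

As $n_0$ and $Y^0$ vary, these events exhaust the probability space. If $P_E=0$, then $P_{[E]}=0$, so every $\mu_\psi$ vanishes on $[E]$, and the path almost surely avoids the tail classes of $E$. If $P_E\ne0$, then $P_{[E]}=1$, so every $\mu_\psi$ is supported by $[E]$, and the path almost surely lies in one of these classes.
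\end{proof}

For $d=2$, the diagram (\ref{glue}) determines the state $Y$. For $d\ge3$ it does not, and no change of the cyclic vector restores the Markov property.

\begin{corollary}\label{cor:notmarkov}
Let $d\ge3$ and $\theta_1>\ldots>\theta_d>0$. Then no unit vector of $\pi_\xi$ has a Markov spectral measure. Thus $\pi_\xi$ has a simple spectrum, but is not a Markov representation in the sense of~\cite{VT}.
\end{corollary}

\begin{proof}
For a tableau $t$, let $S(n)$ be the number of entries $a\le n$ in row $1$ with $\xi_a=3$, minus the number of entries $a\le n$ in row $3$ with $\xi_a=1$. Put $Z(n)=S(n)-\liminf_kS(k)$. The proof of Theorem~\ref{th:simple}, applied to two letters, shows that $Y_{13}(n)=0$ infinitely often. Hence $Z(n)=Y_{13}(n)$ along the path (\ref{glue}) for large $n$. By Theorem~\ref{th:spectral}, $Z(n)$ is finite almost everywhere for the spectral type.

Suppose that $\mu_\phi$ is Markov. The variable $Z(n)$ depends only on the diagrams at levels $\ge n$. The integer $\liminf S$ can be approximated by cylinder functions, so with $\mu_\phi$-probability tending to $1$, $Z(n)$ also equals a function of the diagrams at levels $\le n$. The past and the future are conditionally independent. Hence there are functions $h_n$ of the $n$th diagram such that the sets $E_n=\{Z(n)\ne h_n\}$ satisfy $\mu_\phi(E_n)\to0$.

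The projection $P_{E_n}$ commutes with $\Sym_n$, so the weak limit points of these projections are scalars. It follows that $\mu_\psi(E_n)\to0$ for every $\psi\in\HH$. Therefore $\Prob\bigl(Y_{13}(n)\ne h_n(\la(n))\bigr)\to0$. But the states $Y_{13}=1$ and $Y_{12}=Y_{23}=1$, with all other coordinates equal to zero, give the same diagram (\ref{glue}), and both have positive limiting probability. This is a contradiction.
\end{proof}

\end{document}
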